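\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{sharp}}
\newtheorem*{introC}{Theorem \ref{products}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\ep{\varepsilon}
\def\Mod{\operatorname{Mod}}
\def\len{\operatorname{len}}
\def\cost{\operatorname{cost}}

\begin{document}

\title{Asymptotically isometric metrics and marked length spectrum
beyond relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a finitely generated acylindrically hyperbolic group, we prove that
coarsely geodesic metrics with the same marked length spectrum are
asymptotically isometric. On mapping class groups, and on many other
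hierarchically hyperbolic groups, their difference is at most
logarithmic. This is optimal: a logarithmic difference occurs on the
mapping class group of every closed surface of genus at least three.

We also show that, on a product of torsion-free hyperbolic groups, the
marked length spectrum determines every such metric up to a bounded
error if and only if the product is hyperbolic or abelian. All three
parts of a question of Nguyen and Wang therefore have a negative answer.
\end{abstract}

\section{Introduction}
\subsection{Metrics with the same translation lengths}

Let $G$ be a finitely generated group with word length $\|g\|$. A
pseudo-metric $d$ is {\it coarsely geodesic} if there is $C$ such that
any two points are joined by a map $\gamma$ from an interval, possibly
discontinuous, with $\big|d(\gamma(s),\gamma(t))-|s-t|\big|\le C$. Let
$\D(G)$ be the set of left-invariant, coarsely geodesic pseudo-metrics
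on $G$ that are quasi-isometric to the word metric via the identity.
It contains the word metrics and the orbit metrics of proper, cobounded
actions on coarsely geodesic spaces. Put $d(g)=d(1,g)$ and
$|g|_d=\lim d(g^n)/n$, and abbreviate $|g|_{d_i}$ to $|g|_i$.
Two metrics $d_1,d_2\in\D(G)$
\begin{enumerate}
\item are {\it coarsely equal} if $d_1-d_2$ is bounded;
\item are {\it asymptotically isometric} if $d_1(g)/d_2(g)\to1$ as
$\|g\|\to\infty$;
\item have the {\it same marked length spectrum} if $|g|_1=|g|_2$ for
all $g$.
\end{enumerate}
Each condition implies the next. We call $G$ {\it rigid} if
(3) $\Rightarrow$ (1) holds on $\D(G)$.

Free abelian groups are rigid by the argument of Burago \cite{burago}.
For hyperbolic groups, (2) $\Rightarrow$ (1) is due to Krat \cite{krat}
and (3) $\Rightarrow$ (1) to Furman \cite{furman}. Abels and Margulis
\cite{abels} treated reductive Lie groups, while Breuillard \cite{breu}
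showed that $H_3(\Z)\times\Z$ is not rigid. Fujiwara \cite{fujiwara}
proved rigidity for toral relatively hyperbolic groups, and Nguyen and
Wang \cite{NW} removed the assumption on the peripheral subgroups. They
asked whether rigidity holds for products of hyperbolic groups, for
mapping class groups, and for hierarchically hyperbolic groups.

The most general earlier result we know is by Wan, Xu and Yang
\cite{WXY}. They prove (3) $\Rightarrow$ (1) when each of the two
metrics comes from an action with two independent strongly contracting
elements. This hypothesis concerns the metrics as well as the group.
Rafi and Verberne \cite{RV} showed that a pseudo-Anosov element can fail
to be strongly contracting even for a word metric.

\subsection{Main results}

Our first theorem applies to all of $\D(G)$.

\begin{introA}
Let $G$ be a finitely generated acylindrically hyperbolic group, and let
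$d_1,d_2\in\D(G)$ have the same marked length spectrum.
\begin{enumerate}
\item[(a)] The metrics $d_1$ and $d_2$ are asymptotically isometric.
\item[(b)] If $G$ is hierarchically hyperbolic and its top-level
hyperbolic space is unbounded, then there is $C$ with
$|d_1(g)-d_2(g)|\le C\log(2+\|g\|)$ for all $g$.
\end{enumerate}
\end{introA}

Here are some groups to which it applies:
\begin{itemize}
\item for (b), mapping class groups of closed surfaces of genus at least
two, and non-cyclic right-angled Artin groups that are not direct
products \cite{BHS};
\item for (a), also ${\rm Out}(F_n)$ with $n\ge2$ and fundamental groups
of non-geometric closed graph manifolds \cite{osin,MO}.
\end{itemize}
One would like to replace the logarithm by a constant. This is
impossible, and the bound in (b) has the correct order.

\begin{introB}
Let $G=\Mod(\Sigma)$, where $\Sigma$ is a closed oriented surface of
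genus at least $3$. There are $d_1,d_2\in\D(G)$ with the same marked
length spectrum such that
$$\limsup_{\|g\|\to\infty}\frac{d_1(g)-d_2(g)}{\log\|g\|}>0 .$$
\end{introB}

For products we obtain a classification.

\begin{introC}
Let $Q_1,\dots,Q_r$ be non-trivial torsion-free hyperbolic groups. Then
$Q_1\times\dots\times Q_r$ is rigid if and only if $r=1$ or all the
$Q_i$ are cyclic.
\end{introC}

Thus $F_2\times\Z$ and $F_2\times F_2$ are not rigid. On one product of
hyperbolic groups we give a counterexample consisting of two word
metrics (Example \ref{word}). An application to closed Riemannian
manifolds is in Section \ref{marked}.

The proof of Theorem \ref{main} perturbs an element and then takes its
powers, as in \cite{abels,NW,WXY}. Our perturbations have unbounded
length. The estimates behind them are forms of the contraction and
divergence properties in \cite{behrstock,DR,GS,choi}. Ding and Yang
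\cite{DY} study stable word length for generic elements of
acylindrically hyperbolic groups. The use of a central generator in
Section \ref{central} goes back to Breuillard's example.

Some questions remain. We do not know whether the sublinear error in (a)
is optimal, or whether the metrics in Theorem \ref{sharp} can be word
metrics. We do not decide rigidity of $\Mod(\Sigma)$ in genus two, or of
products with torsion such as $F_2\times D_\infty$.

\section{The case of acylindrically hyperbolic groups}

\begin{thm}\label{main}
Let $G$ be a finitely generated acylindrically hyperbolic group, and let
$d_1,d_2\in\D(G)$ have the same marked length spectrum.
\begin{enumerate}
\item[(a)] The metrics $d_1$ and $d_2$ are asymptotically isometric.
\item[(b)] If $G$ is hierarchically hyperbolic and its top-level
hyperbolic space is unbounded, then there is $C$ with
$|d_1(g)-d_2(g)|\le C\log(2+\|g\|)$ for all $g$.
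\end{enumerate}
\end{thm}

Fix a non-elementary acylindrical action of $G$ on a geodesic hyperbolic
space $X$, a point $o\in X$ and a loxodromic element $f$ \cite{osin}.
In case (b) we take $X$ to be the top-level space, on which the action
is acylindrical \cite{BHS}. We then use three facts about the projection
distances $d_Y$ in the domains $Y$ of the structure \cite{BHS}; for
mapping class groups they are due to Masur and Minsky \cite{MM}.
\begin{itemize}
\item The projections are uniformly coarsely Lipschitz, and the one to
$X$ coarsely agrees with the orbit map.
\item There is $E'$ such that for each $Y$ below the top level, some set
of diameter at most $E'$ in $X$ meets every geodesic $[xo,yo]$ with
$d_Y(x,y)>E'$.
\item For each large $s$, the sum of those $d_Y(x,y)$ that exceed $s$ is
comparable to $\|x^{-1}y\|$, up to multiplicative and additive constants.
\end{itemize}

\begin{lemma}\label{gate}
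Given $E$, for every sufficiently large $T$ there is a non-decreasing
function $\rho$ with the following property. If $x,y,a\in G$ and a
geodesic $[xo,yo]$ passes within $E$ of $ao$ and later within $E$ of
$af^To$, then $\|x^{-1}a\|\le\rho(\|x^{-1}y\|)$. In case (b), $\rho$ can
be taken affine.
\end{lemma}

\begin{proof}
We may assume $x=1$. There are finitely many $y$ of a given length. For
each of them fix a geodesic $[o,yo]$ and a finite $1$-net in it. Both
$ao$ and $af^To$ are close to points of the net. If $a$ and $a'$ give
the same two points, then $a^{-1}a'$ moves $o$ and $f^To$ by an amount
bounded independently of $T$. For large $T$, acylindricity leaves
finitely many such elements. So there are finitely many $a$.

In case (b), the geodesics $[xo,ao]$ and $[af^To,yo]$ are more than $E'$
apart when $T$ is large. For $Y$ below the top level, $d_Y(x,a)>E'$
therefore implies $d_Y(af^T,y)\le E'$. Since $d_Y(a,af^T)$ is uniformly
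bounded, there is $C$ with $d_Y(x,a)\le d_Y(x,y)+C$ for all such $Y$.
The same inequality holds at the top level. Now apply the distance
formula to $(x,y)$ with a threshold $s\ge C$, and to $(x,a)$ with
threshold $2s$.
\end{proof}

The next lemma is a version of Yang's extension lemma \cite{yang}.

\begin{lemma}\label{align}
There are a finite set $B\subset G$ and $N_0$ such that every $g\in G$
admits $b,b'\in B$ with the following property. For $N\ge N_0$ and
$w=f^Nbgb'$, the broken geodesic through the points $w^if^no$
$(i\ge0,\ 0\le n\le N)$, in lexicographic order, is a quasi-geodesic
with constants independent of $g$ and $N$.
\end{lemma}

\begin{proof}
Choose a finite symmetric set $B$ containing $1$, an element that moves
$f^{+\infty}$, and an element that moves $f^{-\infty}$. No point has
large Gromov product at $o$ with each of two fixed, distinct boundary
points. We can thus choose $b'$, and then $b$, so that
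$(g^{-1}o\,|\,b'f^{+\infty})_o$ and
$(b^{-1}f^{-\infty}\,|\,gb'f^{+\infty})_o$ are uniformly bounded.
Then the negative ray of $f$, followed by $[o,bgb'o]$ and the
$bgb'$-translate of the positive ray, is a uniform quasi-geodesic. For
large $N$ the local-to-global principle applies.
\end{proof}

\begin{prop}\label{perturb}
Let $d\in\D(G)$ and $\ep>0$. There is $C_\ep$ such that each $g\in G$
admits $h,h'\in G$ with
$$\|h\|+\|h'\|\le\Delta,\qquad |hgh'|_d\ge d(g)-\Delta,$$
where $\Delta=\ep\|g\|+C_\ep$. In case (b) one can take
$\Delta=C\log(2+\|g\|)$.
\end{prop}

\begin{proof}
Assume $g\ne1$. Constants $C$ below are independent of $g,q,k,\ep$.
For a large constant $T$ and an integer $q\ge1$, put $N=(3q+2)T$ and take
$w$ from Lemma \ref{align}. Then $|d(w)-d(g)|\le Cq$.
Let $p_0=1,\dots,p_n=w^k$ be a coarse $d$-geodesic, so that
$|d(p_s,p_t)-|s-t||\le C$. Note that $n/k\to|w|_d$ as $k\to\infty$.

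Let $\eta(x)$ be the position along $[o,w^ko]$ of a nearest point to
$xo$. For $0\le i<k$ and $0\le\nu\le q$, let $t_{i,\nu}$ be the first
time $t$ with $\eta(p_t)\ge\eta(w^if^{(3\nu+1)T})$. By Lemma \ref{align}
and the Morse lemma, these times are non-decreasing in lexicographic
order if $T$ is large. The function $\eta(p_t)$ has bounded jumps.
Hence a geodesic from $p_{t_{i,\nu}}o$ to $p_{t_{i,\nu+1}}o$ passes
within a uniform distance $E$ of $ao$ and then of $af^To$, where
$a=w^if^{(3\nu+2)T}$. As $E$ does not depend on $T$, we can fix $T$ so
that Lemma \ref{gate} applies. After rescaling $\rho$, we get
\begin{equation}\label{near}
d(p_{t_{i,\nu}},w^i)\le\rho(t_{i,\nu+1}-t_{i,\nu})+Cq
\qquad(0\le\nu<q).
\end{equation}
Whichever time $s_i$ we select among the $t_{i,\nu}$, we have
\begin{equation}\label{step}
s_{i+1}-s_i\ge d(w)-d(p_{s_i},w^i)-d(p_{s_{i+1}},w^{i+1})-C .
\end{equation}

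For the first assertion take $\ep<1/2$ and $q=\lceil\ep\|g\|\rceil$.
Then $n\le Ck\|g\|$. With this $C$ put $r=C/\ep^2$, and call $i$ good if
$t_{i,\nu+1}-t_{i,\nu}\le r$ for some $\nu$. Any other index uses more
than $qr$ units of time, so at most $\ep k$ indices are not good. Sum
\eqref{step} over consecutive pairs of good indices, use \eqref{near},
and let $k\to\infty$. This gives
$|w|_d\ge(1-2\ep)(d(w)-2\rho(r)-Cq)$, which suffices since $\ep$ is
arbitrary.

In case (b), let $\rho(x)=Ax+A$ and $m=\lceil4A\rceil$. Fix $i$ and put
$\lambda_r=t_{i,q-r}-t_{i,r}$. Suppose $r+m\le q/2$. There are
$\nu\in[r,r+m)$ and $\nu'\in[q-r-m,q-r)$ for which the time differences
in \eqref{near} are at most $\lambda_r/m$. Since $(p_t)$ is a coarse
geodesic,
$$\lambda_{r+m}\le t_{i,\nu'}-t_{i,\nu}\le 2A\lambda_r/m+Cq
\le\lambda_r/2+Cq .$$
Iterate this $\lfloor q/4m\rfloor$ times and apply \eqref{near} once
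more. We find $s_i$ with
$d(p_{s_i},w^i)\le C2^{-q/4m}(t_{i,q}-t_{i,0})+Cq$.
The differences $t_{i,q}-t_{i,0}$ add up to at most $n$. Summing
\eqref{step} over $i$ and letting $k\to\infty$, we obtain
$$|w|_d\ge d(w)-Cq-C2^{-q/4m}|w|_d .$$
As $|w|_d\le C(\|g\|+q)$, it remains to take
$q=\lceil4m\log_2(2+\|g\|)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{perturb} to $d_1$. Then
$$d_1(g)-\Delta\le|hgh'|_1=|hgh'|_2\le d_2(hgh')\le d_2(g)+C\Delta+C.$$
Now exchange $d_1$ and $d_2$.
\end{proof}

\section{Mapping class groups}

\begin{thm}\label{sharp}
Let $G=\Mod(\Sigma)$, where $\Sigma$ is a closed oriented surface of
genus at least $3$. There are $d_1,d_2\in\D(G)$ with the same marked
length spectrum such that
$\limsup_{\|g\|\to\infty}(d_1(g)-d_2(g))/\log\|g\|>0$.
\end{thm}

We obtain $d_2$ from $d_1$ by making certain words $g_R$ cheap. The
metric $d_1$ can produce such a word at the same price, but only in about
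$R$ steps, each of which doubles the length of an auxiliary word. These
steps have to be interleaved with other motion. In a high power of an
element there is always motion available. For $g_R$ alone there is none.

\subsection{Metrics defined by tracks}

This subsection applies to any group $G$ with a finite symmetric
generating set $S$. Fix $V\ge1$ and $K\ge2V$. A {\it track} is a word in
$S$, together with a {\it fee} of at least $K$ and a {\it clock}
$\tau_0,\tau_1,\dots$, indexed by the positions in the word, such that
\begin{equation}\label{clock}
|\tau_{t+1}-\tau_t|\le V,\qquad \tau_t-\tau_s\ge(t-s)/V-V\quad(s<t).
\end{equation}
Its subword between positions $s<t$ is a {\it forward run}, and the
inverse word is a {\it backward run}. The cost of either is
$\tau_t-\tau_s$ plus the fee. A {\it move} is a run, or a generator at
cost $K$. An {\it itinerary} is a finite sequence of moves. It traces an
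edge path from $1$ in the Cayley graph. Given a family of tracks with
bounded fees, let $d(g)$ be the infimal cost of an itinerary ending at
$g$.

\begin{lemma}
The metric $d$ belongs to $\D(G)$.
\end{lemma}

\begin{proof}
We have $\|g\|/V\le d(g)\le K\|g\|$. Take an itinerary to $g$ of cost at
most $d(g)+1$. Let $v_t$ be its vertices and $\sigma_t$ the cost
accumulated at $v_t$. A part of a run is a run, so
$d(v_s,v_t)\le\sigma_t-\sigma_s+O(1)$ for $s<t$. Apply this also to the
portions before $v_s$ and after $v_t$. The triangle inequality then gives
$d(v_s,v_t)\ge\sigma_t-\sigma_s-O(1)$. Since $\sigma$ has bounded jumps,
sending $x$ to the first $v_t$ with $\sigma_t\ge x$ yields a coarse
geodesic.
\end{proof}

Suppose that $d_1$ is defined by a family of tracks, and $d_2$ by a larger
family. We call the additional tracks and their runs {\it special}.

\begin{lemma}\label{redundant}
Assume that for each $n$ there is $r$ with the following property. Every
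itinerary to any $g$, whose special runs have length at most $n$ and avoid
the $r$-balls about $1$ and $g$, costs at least $d_1(g)$. Then $d_1$ and
$d_2$ have the same marked length spectrum.
\end{lemma}

\begin{proof}
Clearly $d_2\le d_1$. Let $g$ have infinite order, take an itinerary $w$
to $g^N$, and repeat it $M$ times. The lengths of the special runs, and
the number of them that meet the $r$-balls about $1$ and $g^{NM}$, are
bounded independently of $M$. Replace the latter runs by generators.
The assumption gives $d_1(g^{NM})\le M\cost(w)+O(1)$. Hence
$N|g|_1\le d_2(g^N)$ for every $N$.
\end{proof}

\subsection{Quasimorphisms that count twists}

From now on in this section $G=\Mod(\Sigma)$. The Lickorish generators
\cite[Theorem 4.13]{FM} are twists about non-separating curves. Among the
curves are pairs $a_h,b_h$ $(h=1,2,3)$, meeting once, that fill three
disjoint one-holed tori. Each Lickorish curve misses at least one of the
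three tori. For a large integer $M$ put
$$x_h=T_{a_h}^M,\qquad y_h=T_{b_h}^{-M},\qquad
H_h=\langle x_h,y_h\rangle .$$
Let $S$ consist of the Lickorish generators, the $x_h$, the $y_h$, and
their inverses. The three subgroups $H_h$ commute with each other, and
each element of $S$ centralizes one of them. The three pairs $(x_h,y_h)$
are conjugate.

The group $G$ is perfect, and a Dehn twist has positive stable commutator
length \cite{korkmaz}. By Bavard duality \cite{bavard} there is a
homogeneous quasimorphism $\psi$ with $\psi(x_h)=1$. The construction of
the next quasimorphisms follows the method of \cite{HO,BBFscl}.

\begin{lemma}\label{qm}
If $M$ is large, there are homogeneous quasimorphisms $\varphi_i$
$(i\ge2)$ on $G$, with uniformly bounded defect, that vanish on $S$ and
satisfy $\varphi_i(x_h^jy_h)=\delta_{ij}$ for $j\ge2$.
\end{lemma}

\begin{proof}
There is a finite index normal subgroup of $G$ such that distinct curves
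in one orbit intersect \cite[Section 5]{BBF}. Its orbits divide the
non-separating curves into finitely many families, permuted by $G$.
Within a family consider the annular projections $\pi_Y(X)$, and put
$d_Y(X,Z)=\operatorname{diam}(\pi_Y(X)\cup\pi_Y(Z))$. By \cite{BBF} and
\cite[Theorem 4.1 and Lemma 4.13]{BBFS}, after a bounded equivariant
change of the projections, there is $\theta$ with the following
properties. Projections have diameter at most $\theta$. For given $X,Z$,
only finitely many $Y$ have $d_Y(X,Z)>\theta$. Finally, for distinct
$X,Y,Z$,
\begin{equation}\label{strong}
d_Y(X,Z)>\theta\ \Longrightarrow\ \pi_X(Y)=\pi_X(Z).
\end{equation}

Let $t_Y(X,Z)$ be the signed twisting, defined as the mean of the largest
and smallest algebraic intersection numbers between arcs of $\pi_Y(X)$
and of $\pi_Y(Z)$. It is invariant and antisymmetric, and
$|t_Y|=d_Y+O(1)$ \cite[Section 2.4]{MM}. We fix the sign so that $T_Y$
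twists positively. Let $f_i(t)$ be the sign of $t$ if
$\big||t|-Mi\big|<M/2$, and $0$ otherwise. Put
$$q_i(X,Z)=\sum_{Y\ne X,Z}f_i(t_Y(X,Z)).$$

We claim that $q_i(X,Z)+q_i(Z,W)+q_i(W,X)$ is uniformly bounded. A curve
$Y\notin\{X,Z,W\}$ contributes nothing if two of the three projections to
$Y$ coincide, or if all three distances are at most $2\theta$. By
symmetry it is enough to bound the number of such $Y$ with
$d_Y(X,Z)>2\theta$ and $\pi_Y(W)\ne\pi_Y(X),\pi_Y(Z)$. Let $Y,Y'$ be two
of them. One of $d_Y(X,Y')$ and $d_Y(Y',Z)$ exceeds $\theta$. Applying
\eqref{strong} twice, and exchanging $Y,Y'$ if necessary, we get
$\pi_{Y'}(Y)=\pi_{Y'}(X)$ and $\pi_Y(Y')=\pi_Y(Z)$. If
$d_{Y'}(X,W)>\theta$, then \eqref{strong} gives
$\pi_Y(W)=\pi_Y(Y')=\pi_Y(Z)$, which is excluded. So
$d_{Y'}(X,W)\le\theta$. In the same way $d_Y(Z,W)\le\theta$, and hence
$d_Y(X,W)>\theta$. Thus exactly one member of each pair sees $X$ and $W$
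more than $\theta$ apart. There are at most two such curves, and the
claim follows.

Choose a curve $X_c$ in each family $c$. By the claim,
$g\mapsto\sum_cq_i(X_c,gX_{g^{-1}c})$ is a quasimorphism with defect
bounded independently of $i$. Let $\varphi_i$ be its homogenization.

Let $g=(x_1^jy_1)^t$, and consider the twisting about a non-separating
curve $Y$ between a fixed marking $\mu$ and $g\mu$. The errors that follow
are independent of $M,j,t,Y$. If $Y$ is not in the first torus, the
twisting is $O(1)$. Indeed, either $Y$ crosses the boundary of the torus,
which $g$ fixes, or $g$ fixes both $Y$ and a curve crossing $Y$. Inside
the torus, twisting is given up to $O(1)$ by the continued fraction
$[Mj,M,Mj,M,\dots]$ \cite[Section 4]{minsky}. It is $Mj+O(1)$ for the $t$
curves $(x_1^jy_1)^ra_1$, $0\le r<t$, and at most $M+O(1)$ in absolute
value for all others. For large $M$ we get
$\varphi_i(x_1^jy_1)=\delta_{ij}$. Letting $j\to\infty$ shows that
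$\varphi_i(x_1)=0$. The remaining assertions follow by homogeneity and
conjugation invariance.
\end{proof}

Let $D$ bound the defects of $\psi$ and of all the $\varphi_i$. Put
$\chi_i=(i+1)\varphi_i$ and $\theta_j=\psi(x_h^jy_h)/(j+1)=1+O(1/j)$. A
{\it strand of type $j$} in $H_h$ is a subword of
$x_h^jy_hx_h^jy_h\cdots$. Such a strand $c$ satisfies
\begin{equation}\label{strand}
\chi_i(c)=\delta_{ij}\len(c)+O(i),\qquad
\psi(c)=\theta_j\len(c)+O(1).
\end{equation}

\subsection{The two metrics}

A {\it scale} is one of the numbers $R_1,R_1^3,R_1^9,\dots$, where $R_1$
is a large integer. For each scale $R$ choose $2R^2+1$ distinct types in
$[R,3R^2]$. One is the {\it target type}. The others are named
$(\ell,k)$, with $\ell\in\Z/R\Z$ and $1\le k\le2R$. For every $\ell$, the
symbol $(\ell,0)$ stands for the target type. Let $g_R$ be a strand of
the target type in $H_1$ of length $2^{8R}$.

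Let $c,c'$ be strands in different subgroups $H_h$, with
$\len(c')=2\len(c)$. Write $[c\to c']$ for the word that alternates one
letter of $c^{-1}$ with two letters of $c'$. It represents $c^{-1}c'$.
A {\it piece} of scale $R$ is a word of length at most $2^{9R}$ of one of
three kinds:
\begin{itemize}
\item a {\it plain} piece is a subword of $g_R$ of length at most
$2^{7R}$;
\item a piece of {\it label} $\ell$ and {\it level} $k$, $1\le k\le2R$, is
a subword of some $[c\to c']$, with $c$ of type $(\ell,k)$ and $c'$ of
type $(\ell,k-1)$;
\item a piece of label $\ell$ and level $2R+1$ is a strand of type
$(\ell,2R)$.
\end{itemize}
The scale, label and level are part of the data, and subwords inherit
them. Every piece $P$ centralizes some $H_h$. By \eqref{strand},
\begin{equation}\label{piece}
\psi(P)\ge\len(P)/5-O(1).
\end{equation}
The {\it yield} of $P$ is $\len(P)/3$ for the second kind and $\len(P)$
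for the other two. Its {\it weight} $\nu(P)$ is $2^{-5R}$ times its yield.
We also give each letter of $g_R$ weight $2^{-5R}$, give isolated
generators weight $0$, and extend $\nu$ additively. A piece is
{\it $R$-heavy} if its scale is less than $R$ and its weight is at least
$1$.

Let $c_0$ be a subword of $g_R$ whose length $m\ge2^{7R}$ is divisible by
$4^R$. For $1\le k\le2R$, let $c_k$ be a strand of type $(\ell,k)$ and
length $m/2^k$, with $c_k$ and $c_{k-1}$ in different subgroups $H_h$.
For $1\le r\le R$, let $u_r$ be a generator, or a piece of any scale, that
commutes with $c_{2r}$. The word
\begin{equation}\label{relay}
c_{2R}\;u_R\,[c_{2R}\to c_{2R-1}]\,[c_{2R-1}\to c_{2R-2}]\;u_{R-1}
\cdots u_1\,[c_2\to c_1]\,[c_1\to c_0]
\end{equation}
represents $u_R\cdots u_1c_0$. We call $c_{2R}$ and the brackets its
{\it stages}, the $u_r$ its {\it passengers}, and both its {\it items}.
The stages are pieces of label $\ell$, one of each level. Each has length
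at least $2^{5R}$ and weight at least $1$, and their weights add up to
$\nu(c_0)$.

A {\it relay} of scale $R$ and label $\ell$ is a word \eqref{relay}, with
some passengers {\it marked}, such that for some $0\le r_0\le R$:
\begin{enumerate}
\item[(R1)] The $u_r$ with $r>r_0$, called {\it witnesses}, are pieces of
length $8^R$. Either all have scale greater than $R$, or all have scale
$R$, label $\ell-1$ and a common level.
\item[(R2)] For $1\le r<r_0$, at least one of $u_r,u_{r+1}$ is marked or
$R$-heavy.
\end{enumerate}

The tracks for $d_1$ are the plain pieces and the relays of all scales,
with fee $K$. A plain piece counts as a single item. The special tracks
added for $d_2$ are the words $g_R$, with fee $3K$. On every track, the
clock at the end of a prefix $p$ is
$$\psi(p)+\nu(p)+\tfrac14\,\#\{\text{marked passengers contained in }p\}.$$
No two passengers are adjacent, so a subword $\sigma$ that meets $a$ items
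contains at least $(a-3)/2$ whole stages. For large $R_1$ these stages
absorb the errors in \eqref{piece} and the defect of $\psi$. Thus
$\psi(\sigma)\ge\len(\sigma)/6-O(1)$, uniformly over all tracks. So
\eqref{clock} holds for some $V$.

We now take $K$ large compared with all the constants so far. A forward
run $\mu$ that contains $N$ marked passengers satisfies
\begin{equation}\label{forward}
\cost(\mu)\ge\psi(\mu)+D+1+\nu(\mu)+N/4 .
\end{equation}
If $\mu$ is a backward run, then $\psi(\mu)\le-\len(\mu)/6+O(1)$. So
backward runs and generators satisfy
\begin{equation}\label{backward}
\cost(\mu)\ge\psi(\mu)+D+1+\len(\mu)/4 .
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

\begin{prop}\label{same}
The metrics $d_1,d_2$ have the same marked length spectrum.
\end{prop}

\begin{proof}
We verify the assumption of Lemma \ref{redundant}. A special run of scale
$R$ and length at most $2^{7R}$ can be replaced by a plain track at a
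lower cost. Given $n$, all other special runs of length at most $n$ have
$2^{7R}<n$. Take $r$ larger than $R2^{9R}$ for these scales.

Let $\sigma$ be the first forward special run in the itinerary, and let
$R$ be its scale. We may assume $\len(\sigma)>2^{7R}$. Write
$\sigma=c_0c'$, where $4^R$ divides $\len(c_0)$ and $\len(c')<4^R$.

Break the part of the itinerary before $\sigma$ into items. A generator
is one item, a backward run is broken into letters, and a forward run is
broken into the whole or partial items of its track. Call an item
{\it long} if it has length at least $R8^R$ and is either a piece of scale
greater than $R$ or a non-plain piece of scale $R$. Read items
$u_1,u_2,\dots$ from right to left, until either $R$ items have been read
or the next item is long. By the choice of $r$, this happens before we
reach the start. Let $r_0$ be the number of items read. If $r_0<R$, cut
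the last $(R-r_0)8^R$ letters of the long item into witnesses
$u_R,\dots,u_{r_0+1}$. Choose $\ell$ so that (R1) holds.

Among $u_1,\dots,u_{r_0}$, mark those that come from generators or
backward runs, and those that are the first or last item of a forward
run. Two consecutive unmarked ones are adjacent interior items of one
forward run, so one of them is a whole stage. It is not long, so its scale
is less than $R$, and it is $R$-heavy. This proves (R2).

Choose $c_{2r}$ in a subgroup $H_h$ centralized by $u_r$. Then choose
$c_{2r-1}$ in a subgroup $H_h$ different from those of $c_{2r}$ and
$c_{2r-2}$. We obtain a relay representing $uc_0$, where
$u=u_R\cdots u_1$. Replace $u\sigma$ by this relay followed by the plain
track $c'$. If the relay has $N$ marks, the new moves cost at most
$$2K+\psi(u)+\nu(u)+N/4+\psi(\sigma)+\nu(\sigma)+2D .$$
The word $u$ consists of whole moves, possibly preceded by the tail of
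one run. Each forward run received at most two marks. Apply
\eqref{forward} and \eqref{backward} to the whole moves, and the same
estimates without the fee to the tail. They show that deleting $u$ saves
at least $\psi(u)+\nu(u)+N/4-C$, with $C$ independent of $K$. Deleting
$\sigma$ saves at least $3K+\psi(\sigma)+\nu(\sigma)-D$. Since
$K\ge C+3D$, the total cost has not increased.

Repeat until no forward special run is left. The remaining special runs
are parts of the original backward ones, so they still avoid the
$r$-balls about the two ends. Reverse the itinerary and remove them in
the same way.
\end{proof}

\begin{prop}\label{lower}
For all large scales $R$ we have $d_1(g_R)\ge\psi(g_R)+\nu(g_R)+R/400$.
\end{prop}

\begin{proof}
Suppose an itinerary to $g_R$ without special runs costs less. Let $j$ be
its number of moves, and let $b$ be $j$ plus the total length of its
backward runs. Let $N$ be the number of marked passengers and $R$-heavy
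items that are contained whole in its forward runs.

The total cost is at most $2\cdot2^{8R}$, so no run is long enough to
contain a stage of scale greater than $R$. A run on a track of larger
scale thus meets at most three items and at most one passenger. Break the
moves into items as in the previous proof. This writes $g_R$ as a product
of at most $(3R+1)b$ generators and pieces. We write $A\approx B$ if
$A-B=O(bR^5)$.

{\it Step 1. There are few moves.} Apply the sum of the $\chi_i$, over the
types $i$ of scale $R$, to this product. By \eqref{strand}, the total
yield of the pieces of scale $R$ is $\approx2^{8R}$. Their total weight is
therefore at least $\nu(g_R)-b/8$. Adding \eqref{forward} and
\eqref{backward} over all moves, we see that the cost is at least
$\psi(g_R)+\nu(g_R)+b/8+N/4$. Hence
\begin{equation}\label{few}
j+N\le b+N\le R/50 .
\end{equation}
In particular the errors in $\approx$ are $O(R^6)$.

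Call a passenger {\it ordinary} unless it is a witness in a relay of scale
$R$. A run that contributes $N'$ to $N$ meets at most $2N'+3$ ordinary
passengers. For scale $R$ this follows from (R2). For smaller scales it
holds because passengers are separated by $R$-heavy stages. For larger
scales it was noted above. So at most $2N+3j$ ordinary passengers are met
in all.

{\it Step 2. The levels are balanced.} The quasimorphism
$\psi-\sum_i\theta_i\chi_i$, with the sum over the types of scale $R$, is
$O(R^4)$ on $g_R$, on generators, and on pieces of scale $R$. On a piece
of another scale it equals $\psi+O(R^4)$. By \eqref{piece}, the pieces of
other scales have total length $\approx0$. This length is therefore less
than $8^R$.

Let $F_{\ell,k}$ be the total yield of the pieces of scale $R$, label
$\ell$ and level $k$. Applying $\chi_{(\ell,k)}$ gives
$$F_{\ell,k}\approx2F_{\ell,k+1}\quad(1\le k<2R),\qquad
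F_{\ell,2R}\approx F_{\ell,2R+1}.$$
Hence $F_{\ell,k}\approx2^{1-k}F_{\ell,1}$ for $k\le2R$. Call $\ell$
{\it active} if $F_{\ell,k}\ge8^R/3$ for some $k$. Since
$8^R/4^R$ is much larger than $R^6$, an active label has $F_{\ell,k}>0$
for all $2R+1$ levels.

A plain piece of scale $R$ is either a whole run or part of an ordinary
passenger. By \eqref{few} there are at most $R$ of them, with total length
at most $R2^{7R}$. The function $\chi_i$ of the target type now gives
$2\sum_\ell F_{\ell,1}\ge2^{8R-1}$. So some label is active.

{\it Step 3. Every label is active.} Let $\ell$ be active. We claim that
some run on a relay of scale $R$ and label $\ell$ contains a whole
witness. All $2R+1$ levels occur among the pieces of scale $R$ and label
$\ell$. Ordinary passengers account for at most $2N+3j$ of these levels.
By (R1), the remaining passengers account for at most $j$. If the claim
fails, then by (R2) a run on such a relay contains at most $2N'+1$ whole
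passengers, and so meets at most $4N'+4$ stages. Stages then account for
at most $4N+4j$ levels. The total is at most $8(N+j)<2R+1$, a
contradiction.

The witness has length $8^R$, so by Step 2 its scale is $R$. By (R1) its
label is $\ell-1$, and thus $\ell-1$ is active. It follows that all $R$
labels are active. The claim provides a different run for each of them.
So $j\ge R$, contrary to \eqref{few}.
\end{proof}

The special track gives $d_2(g_R)\le\psi(g_R)+\nu(g_R)+3K$. Therefore
$d_1(g_R)-d_2(g_R)\ge R/400-3K$, while $\|g_R\|\le2^{8R}$. Together with
Proposition \ref{same}, this proves Theorem \ref{sharp}. \qed

\section{Products of hyperbolic groups}

\begin{thm}\label{products}
Let $Q_1,\dots,Q_r$ be non-trivial torsion-free hyperbolic groups. Then
$Q_1\times\dots\times Q_r$ is rigid if and only if $r=1$ or all the
$Q_i$ are cyclic.
\end{thm}

Hyperbolic groups and free abelian groups are rigid
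\cite[Theorem 2.1 and Corollary 3.3]{fujiwara}. If $G$ is not rigid, then
neither is $G\times G'$ for any finitely generated $G'$: add a fixed word
metric on $G'$ to both metrics. So the theorem follows from Propositions
\ref{cyclic} and \ref{two} below.

\subsection{A cyclic factor}\label{central}

\begin{lemma}\label{center}
Let $z\in G$ and $d_1,d_2\in\D(G)$. Suppose that $|z|_1=1$ and that
$d_1(g)\ge d_2(g)\ge\inf_m(d_1(gz^{-m})+|m|)$ for all $g$. Then $d_1,d_2$
have the same marked length spectrum.
\end{lemma}

\begin{proof}
We have $d_1(z^m)\le(1+\ep)|m|+C_\ep$, so $d_1\le(1+\ep)d_2+C_\ep$.
\end{proof}

The inequalities hold when $z$ is central and $d_2$ is obtained from $d_1$
by allowing each $z^m$ as a move of cost at least $|m|$, because these
moves can be collected at the end.

\begin{example}\label{word}
Choose positive words $A,B$ in $a,b$, of a common length $p$, so that
$Q=\langle a,b,t\mid tat^{-1}=A,\ tbt^{-1}=B\rangle$ satisfies $C'(1/6)$.
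Then $Q$ is hyperbolic. On $Q\times\langle z\rangle$, let $d_1$ be the
word metric for $\{a,b,t,az,bz\}$, and let $d_2$ be the word metric with
$z$ added. Since $t^kat^{-k}$ equals a positive word of length $p^k$, we
have $d_1(z^{p^k})\le p^k+2k+1$. So $|z|_1=1$, and Lemma \ref{center}
applies.

A word of length $m+L$ for $z^m$, $m>0$, has at least $m$ letters $az,bz$
and at most $L$ others. Let $a,b$ act on the line by $x\mapsto x+1$, let
$t$ act by $x\mapsto px$, and let $z$ act trivially. The translation part
of the word is zero, so $mp^{-L}\le Lp^L$. Hence
$d_1(z^m)-d_2(z^m)\to\infty$.
\end{example}

For general $Q$ we replace the positive words by loops that can be closed
up early only at a sparse set of times.

\begin{prop}\label{cyclic}
If $Q$ is a torsion-free non-elementary hyperbolic group, then
$Q\times\Z$ is not rigid.
\end{prop}

\begin{proof}
There is a hyperbolically embedded free subgroup
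$F=\langle x,y,v\rangle$ of rank three in $Q$ \cite[Theorem 6.14]{DGO}.
An antisymmetric quasimorphism on $F$ extends to $Q$, with defect bounded
in terms of its own defect and its values on a fixed finite set
\cite[Theorem 4.2]{HO}. Let $\beta_k$ extend the Brooks function that
counts the occurrences of $yx^ky$, minus those of its inverse, in a
reduced word. These have uniformly bounded defect. Let $\omega$ extend the
homomorphism $x,y\mapsto-1$, $v\mapsto3$.

Put $s_k=(x^ky)^{k^2}$ and $n_k=\len(s_k)$. Let $\lambda_0$ be the empty
word, and define
$$\lambda_k=\Big(\prod_{c}c\,v\,\lambda_{k-1}v^{-1}\Big)s_k^{-1},$$
where $c$ runs through the letters of $s_k$ in order. This word represents
$1$, and its length is $N_k=n_k(N_{k-1}+4)\ge(k!)^3$.

Let $z$ generate the factor $\Z$. Let $S$ consist of generators of $Q$,
the element $z$, the elements $cz$ for
$c\in\{x^{\pm1},y^{\pm1},v^{\pm1}\}$, and their inverses. The tracks for
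$d_1$ are the words $\lambda_k$ with every letter $c$ replaced by $cz$.
The special tracks are the words $z^n$. All clocks are given by length,
and all fees are $K=2$. Then $d_1(z^m)\ge|m|$ and
$d_1(z^{N_k})\le N_k+2$, so Lemma \ref{center} applies. Also
$d_2(z^m)\le m+2$ for $m>0$.

Fix $L$; the constants below may depend on it. We show that for large $H$,
some $m\in[1,N_H/2]$ has $d_1(z^m)>m+L$. An itinerary to $z^m$ of cost at
most $m+L$ has at most $L$ moves, and its backward runs have total length
at most $L$. Break those runs into generators. There are then boundedly
many possible lists of generators, and we fix one. The forward runs have
total length $m+O(1)<N_H$.

In $\lambda_k$ with $k>H$, a gap between copies of $\lambda_H$ is a word
$v^{-1}s_{H+1}^{-1}v^{-1}s_{H+2}^{-1}\cdots$ followed by a word
$cvxvxv\cdots$. The two end gaps are of the same form with one part
missing. A subword $\sigma$ of a gap has
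$\omega(\sigma)\ge\len(\sigma)/2-O(1)$, and $\beta_i(\sigma)=0$ for
$i\le H$. The projection to $Q$ of each forward run consists of at most
two subwords of $\lambda_H$ and one subword of a gap.

The prefix of $\lambda_H$ of length $t$ reduces to
$\lambda(t)=u_Hvu_{H-1}v\cdots vu_\kappa$, where $u_k$ is a prefix of
$s_k$ and $\lambda_\kappa$ is the innermost copy containing position $t$.
Let $e_k(t)=\len(u_k)$, with $e_k(t)=0$ for $k<\kappa$. Then
$$\beta_k(\lambda(t))=\frac{e_k(t)}{k+1}+O(1),\qquad
t=\sum_{k=1}^H(N_{k-1}+3)e_k(t)+r(t).$$
Here $r(t)$ depends only on $\kappa$ and on the position within that copy
of $\lambda_\kappa$, for which there are at most $3n_\kappa+1$ choices. So
$r$ takes $O(H^4)$ values. Also $\|\lambda(t)\|=O(H^4)$.

The itinerary projects to a loop in $Q$. Applying $\omega$, we find that
the subwords of gaps have total length $O(H^4)$. Let $E_k$ be the sum of
$e_k(t')-e_k(t)$ over the subwords $\lambda(t)^{-1}\lambda(t')$ of
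$\lambda_H$ that occur. Applying $\beta_k$, we find that the list of
generators determines $E_k$ up to $O(k)$. Now $m$ is the sum of
$\sum_k(N_{k-1}+3)E_k$, of at most $4L$ terms $\pm r(t)$, and of an
integer of size $O(H^4)$. This leaves at most $C^HH!\,H^C$ values of $m$,
for some $C$. For large $H$ that is less than $(H!)^3/2\le N_H/2$.
\end{proof}

\subsection{Two non-elementary factors}

\begin{prop}\label{two}
If $Q_1,Q_2$ are torsion-free non-elementary hyperbolic groups, then
$G=Q_1\times Q_2$ is not rigid.
\end{prop}

\begin{proof}
Use the sum of word metrics on the factors, and write $d$ for these
metrics and for their sum. Only countably many boundary points of $Q_h$
have non-trivial stabilizer. Choose a geodesic ray $P_h$ from $1$ whose
endpoint is not one of them.

Put $r_1=100$, $w_i=2^{i+6}r_i$ and $r_{i+1}=100m_i$, where
$m_i\ge10^4w_i$ is chosen as follows. For $z\in G$, let $Z_i(z)$ be the set
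of $g\in G$ such that
$$d(g_h,z_h)\ge m_i+d(g_hP_h(m_i),z_h)-4r_i\qquad(h=1,2).$$
Points of $Z_i(z)$ are at distance at least $m_i$ from $z$. We take $m_i$
so large that
\begin{equation}\label{sparse}
g\in Z_i(z),\ \ g'\in Z_i(z'),\ \ d(g,g'),d(z,z')\le100w_i
\ \Longrightarrow\ g=g'.
\end{equation}
This is possible. By hyperbolicity, $k=g_h^{-1}g'_h$ satisfies
$(P_h(m_i)\,|\,kP_h(m_i))_1\ge m_i-O(w_i)$. There are finitely many
candidates $k$, and for $k\ne1$ the left side stays bounded as
$m_i\to\infty$.

For $A,B\in G$, put $O_i=Z_i(B)$ if $i$ is even and $O_i=Z_i(A)$ if $i$ is
odd. The tracks for $d_1$ are the labels of the geodesics from any $A$ to
any $B$ such that
\begin{enumerate}
\item[(i)] a subpath of length $t$ makes at least $t/4-1$ steps in each
factor;
\item[(ii)] the geodesic stays more than $r_i$ away from $O_i$, for every
$i$.
\end{enumerate}
Their fee is $K=2$. The special tracks follow $P_1$ and $P_2$ in alternate
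steps, with fee $4m_1$. All clocks are given by length.

{\it The difference is unbounded.} For $g_n=(P_1(n),P_2(n))$ we have
$d_2(g_n)\le2n+4m_1$. Suppose that, for arbitrarily large $n$, there is an
itinerary to $g_n$ without special runs of cost at most $2n+L$. It has at
most $L$ moves. Its projection to $Q_h$ has length at most $n+L$, so after
$u\le n$ steps it is within a constant $L'\ge L$ of $P_h(u)$. By (i), at
time $t$ each projection has made at least $t/4-L$ steps.

For large $n$ there is $i$ with $r_i\ge L'$ such that a single run covers
the time interval $[r_i,8m_{i+1}]$. Let $z$ be the endpoint of its track in
the direction of travel, and let $j\in\{i,i+1\}$. At time $r_j$ the run is
within $r_j$ of $1$. Afterwards its projections follow geodesics to $z_h$
that pass within $L'$ of $P_h(m_j)$. Hence $1\in Z_j(z)$. For one of the
two values of $j$ this contradicts (ii).

{\it The spectra agree.} We verify the assumption of Lemma \ref{redundant}
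with $r=n$, by removing special runs one at a time. A special run of
length $\ell\le2m_1$ can be replaced by generators. Otherwise let $I$ be
the largest index with $m_I\le10\ell$. Let $\mathcal A_I$ and
$\mathcal B_I$ be subpaths of the itinerary just before and just after the
run, each of diameter $10w_I\le\ell/100$.

We choose nested subpaths $\mathcal A_i,\mathcal B_i$ of diameter $10w_i$,
for $i=I,\dots,0$, where $w_0=0$. Let $i\ge1$ be even. By \eqref{sparse},
at most one point of $\bigcup_{B\in\mathcal B_i}Z_i(B)$ is within $3w_i$ of
$\mathcal A_i$. So we can choose $\mathcal A_{i-1}$ more than $3w_i$ away
from this union. Take $\mathcal B_{i-1}$ arbitrarily. For odd $i$ exchange
the roles. We end with vertices $A,B$ such that $O_i$ is more than $3w_i$
away from both of them for all $i\le I$. For $i>I$, condition (ii) holds
for every geodesic from $A$ to $B$, since $m_i>10\ell$.

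The product of two geodesics $[A_1,B_1]\times[A_2,B_2]$ is an isometrically
embedded rectangle. If $u,v$ are its coordinates, put $t=u+v$ and $y=u-v$.
The metric is then $\max(|\Delta t|,|\Delta y|)$. The diagonal from $A$ to
$B$ is the graph of a function $y(t)$ whose slope has absolute value at
most $1/5$. We modify this function for $i=I,\dots,1$ in turn. For each
$g\in O_i$ within $2r_i$ of the current graph, pick a point of the graph
within $2r_i$ of $g$. Add a tent function of height $10r_i$ and half-width
$w_i$ centered there.

By \eqref{sparse} and the choice of $A,B$, the tents at step $i$ have
disjoint supports inside the domain. The function remains $1/2$-Lipschitz,
since $1/5+\sum10r_i/w_i<1/2$. So the graph stays in the rectangle, and the
new graph is more than $4r_i$ away from each chosen point. By
\eqref{sparse} again, it is more than $2r_i$ away from all of $O_i$. The
later steps move it by at most $r_i/2$. Rounding $u$ down at integer times
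gives an edge path that satisfies (i) and (ii).

Replace the part of the itinerary between $A$ and $B$ by this track. The
length does not increase, a fee $4m_1$ disappears, and one fee $2$ is
added. The other special runs are unchanged, shortened or deleted, so the
process can be continued until none is left.
\end{proof}

\section{Marked length spectrum of manifolds}\label{marked}

For a closed Riemannian manifold, let $L(g)$ be the length of a shortest
loop in the free homotopy class of $g$. Fujiwara
\cite[Corollary 4.2]{fujiwara} showed that $L$ determines the universal
cover up to an equivariant $(1,C)$-quasi-isometry when the fundamental
group is toral relatively hyperbolic. Theorem \ref{main} gives a statement
for a wider class, which includes non-geometric graph manifolds with
arbitrary Riemannian metrics.

\begin{cor}
Let $M_1,M_2$ be closed Riemannian manifolds whose fundamental groups are
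identified with an acylindrically hyperbolic group $G$. Suppose that
$L_1(g)=L_2(g)$ for all $g\in G$. Then there is a $G$-equivariant map
$F:\tilde M_1\to\tilde M_2$ such that, for every $\ep>0$,
$$|d_1(p,q)-d_2(F(p),F(q))|\le\ep\,d_1(p,q)+C_\ep
\qquad(p,q\in\tilde M_1).$$
If $G$ is as in Theorem \ref{main}(b), the right side can be replaced by
$C\log(2+d_1(p,q))$.
\end{cor}

\begin{proof}
Fix $x_i\in\tilde M_i$. The orbit metrics belong to $\D(G)$. Since
$n|g|_i\le L_i(g^n)\le d_i(x_i,g^nx_i)$, they have the same translation
lengths. Choose a bounded set $\Omega\subset\tilde M_1$ that meets each
orbit once, and put $F(gp)=gx_2$ for $p\in\Omega$. Now apply Theorem
\ref{main}.
\end{proof}

\end{document}
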